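\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=32mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wdt}{\operatorname{wd}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Degree Growth of T-Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the possible degree growth of systems of recurrences
$T_a(t)T_a(t+p_a)=\text{monomial}+\text{monomial}$ whose equations are exchange relations of a quiver. For any number of equations, and any orders $p_a$, we prove that the degree of the $t$-th iterate is bounded, linear, quadratic or exponential. When the entropy is zero and the system is indecomposable, the exponent of growth is the number of singular matrices in an explicit pair. This establishes for degrees the gap predicted by Galashin and Pylyavskyy, and does so without their bipartite hypothesis. The main step bounds the size of a Jordan block by means of torsion classes over a Jacobian algebra. A corollary is a finite test for quadratic growth.
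\end{abstract}

\maketitle

\section{Introduction}

The degrees of the iterates of a birational map of a surface are bounded, or else grow linearly, quadratically or exponentially \cite{DF}. Nothing of the sort holds in higher dimension, even for maps whose iterates are Laurent polynomials, since unipotent monomial maps already realise every polynomial rate. Recurrences arising from cluster algebras nevertheless appear to behave as if they were two-dimensional. Galashin and Pylyavskyy conjectured that the T-systems of bipartite recurrent quivers have exactly these four types of growth, with no rate between the quadratic and the exponential \cite[1.7, 1.8]{GP3}, and the same pattern was found for period one quivers by Fordy and Hone \cite{FH}.

In both cases the evidence comes from a classification. Bipartite systems are governed by pairs of commuting Cartan matrices \cite{GP1,GP2,GP3}, and period one systems by a palindromic polynomial \cite{FM}. General T-systems have neither structure, and have not been classified even when they are periodic \cite{M}. This paper proves that the four types persist regardless, by an argument that uses no classification.

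\subsection{Motivation and Setting}
Fix a finite set $I$ and integers $p_a\geq 1$ for $a\in I$. For $a,b\in I$ and $0<j<p_b$, fix integers $n^\pm_{ab;j}\geq 0$ with $n^+_{ab;j}\,n^-_{ab;j}=0$. Consider the recurrences
\begin{equation}\label{T}
T_a(t)\,T_a(t+p_a)=\prod_{b,j}T_b(t+j)^{n^+_{ab;j}}+\prod_{b,j}T_b(t+j)^{n^-_{ab;j}}
\qquad(a\in I,\ t\in\Z),
\end{equation}
together with the two $I\times I$ matrices
\[
A_\pm(z)_{ab}=(1+z^{p_a})\,\delta_{ab}-\sum_j n^\pm_{ab;j}\,z^j.
\]
Throughout, \eqref{T} is called a \emph{T-system} if
\begin{equation}\label{symp}
A_+(z^{-1})^{\mathsf T}A_-(z)=A_-(z^{-1})^{\mathsf T}A_+(z).
\end{equation}
By a theorem of Mizuno \cite{M}, this is the condition for \eqref{T} to come from a periodic sequence of quiver mutations, with the two monomials given by outgoing and incoming arrows respectively. Bipartite recurrent quivers give T-systems with every $p_a=2$. Period one quivers, and so the Somos-4, Somos-5 and two-term Gale--Robinson recurrences, give those with $|I|=1$.

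Regard the $T_a(j)$ with $0\leq j<p_a$ as independent variables, and write $d(t)$ for the degree of the birational map $(T_a(j))\mapsto (T_a(t+j))$. Since degrees are submultiplicative, $\lim d(t)^{1/t}$ exists. Its logarithm is the \emph{algebraic entropy} \cite{BV}. If the entropy is positive then $d(t)$ grows exponentially, so the problem is to describe what happens when it is zero.

\subsection{Main Results}
Say that $a$ \emph{$\pm$-depends} on $b$ if some $n^\pm_{ab;j}$ is non-zero. A T-system is \emph{indecomposable} if $I$ cannot be split into two non-empty parts with no dependence, of either sign, between them. Every T-system is a disjoint union of indecomposable ones.

\begin{thm}[\ref{main}]\label{main intro}
Consider an indecomposable T-system of zero algebraic entropy, and let $m\in\{0,1,2\}$ be the number of singular matrices amongst $A_+(1)$ and $A_-(1)$. Then
\[
d(t)\asymp t^m,
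\]
and if $m=0$ the system is periodic. In particular, the degree growth of every T-system is bounded, linear, quadratic or exponential.
\end{thm}

The quadratic case can be recognised without knowing the entropy in advance. To set notation, a \emph{$\pm$-class} is a subset $C\subseteq I$ which is closed and strongly connected under $\pm$-dependence, and on which the non-negative matrix $2-A_\pm(1)$ has spectral radius $2$. Write $A_\pm^C(z)$ for the corresponding principal submatrix of $A_\pm(z)$. An \emph{additive labelling} is a strictly positive vector $u$ with $A_+(1)u=A_-(1)u=0$, that is, a choice of positive weights which makes \eqref{T} homogeneous.

\begin{cor}[\ref{test}]
An indecomposable T-system has quadratic degree growth if and only if it has an additive labelling, a $+$-class $C$ and a $-$-class $C'$ such that all zeros of $\det A_+^C(z)$ and of $\det A_-^{C'}(z)$ are roots of unity.
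\end{cor}

\subsection{Torsion Classes and Jordan Blocks}
Degrees satisfy the tropical version of \eqref{T}, which on a class is a linear recurrence with a non-negative source term. Growth beyond the quadratic could thus have two causes: a large Jordan block, or a large source. The following excludes the first.

\begin{thm}[\ref{double}]\label{double intro}
If $C$ is a $\pm$-class of any T-system, then $\det A^C_\pm(z)$ vanishes to order at most two at $z=1$.
\end{thm}

This is false without \eqref{symp}, see \ref{fails}, and its proof is representation theoretic. The mutations give a path of torsion classes over a Jacobian algebra, so every torsion module is filtered by bricks, each of which is labelled by a time. A triple zero would make the zeroth, first and second moments of these times additive on exact sequences. Factoring a simple submodule out of a minimal module then contradicts the convexity of $t^2$.

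The sources are controlled in \S\ref{sec: class}. If there is no additive labelling, the E-invariant of Derksen--Weyman--Zelevinsky shows that they are summable. If there is one, a fixed point argument produces a proper conserved quantity, which shows that they are bounded.

\subsection{Scope and Related Work}
Computing degrees tropically is standard, see for example \cite{FH,GP1}. The labelling in \ref{labelling} is obtained by the averaging idea of \cite{GP1,GP3} and \cite[5.5]{M}. The relationship between entropy and the signs of tropical orbits is the subject of \cite{IK}, and Brouwer's theorem has been applied to tropical cluster varieties, following Thurston, in \cite{I}.

There are three limitations. First, in the language of \cite{M} our systems are the T-data with trivial symmetriser and trivial permutation $\sigma$, so skew-symmetrisable matrices, and left hand sides $T_aT_{\sigma(a)}$, are not covered. Second, the results concern degrees, whereas \cite[1.7]{GP3} is phrased in terms of positive real solutions and also predicts linear recurrences. Third, when $m\leq 1$ we give no criterion for the entropy to vanish.

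\subsection*{Conventions}
Set $[x]_+=\max(x,0)$. Inequalities between vectors or matrices are entrywise, and $|\cdot|$ is the $\ell^1$-norm. Write $f\lesssim g$ if $f=O(g)$, and $f\asymp g$ if also $g=O(f)$. For a sequence $v=(v_a(t))$, set $\hat v(z)=\sum_{t\geq 0}v(t)z^t$ and
\[
(A_\pm v)_a(t)=v_a(t)+v_a(t+p_a)-\sum_{b,j}n^\pm_{ab;j}\,v_b(t+j).
\]
Unless stated otherwise, estimates in $z$ refer to real $z$ increasing to $1$. Our matrices are the transposes of those in \cite{M}. Until \S\ref{sec: main}, the T-system is indecomposable, and is not the periodic system $T(t)T(t+p)=2$.

\section{Preliminaries}

This section collects the cluster theory that will be needed, and deduces that zero entropy forces the existence of a labelling.

\subsection{Seeds}\label{sec: seeds}
By \cite{M}, for each $t\in\Z$ the $T_a(t+j)$ with $0\leq j<p_a$ form the cluster of a seed $\Sigma_t$ in a cluster algebra without coefficients. Its exchange matrix $B$ is skew-symmetric, is indexed by the set $V$ of pairs $(a,j)$, and does not depend on $t$. The seed $\Sigma_{t+1}$ is obtained from $\Sigma_t$ by mutating, in any order, at the pairwise non-adjacent variables $T_a(t)$. Call the mutation at $T_a(t)$ \emph{step} $(a,t)$. Its exchange relation is \eqref{T}, and we fix the sign of $B$ by
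\[
b_{(a,0),(b,j)}=n^+_{ab;j}-n^-_{ab;j}.
\]
There are two symmetries. Replacing $B$ by $-B$ keeps the cluster variables and interchanges the two signs. Running the mutations backwards from $\Sigma_0$ gives the T-system satisfied by the $T_a(p_a-1-t)$. This has the same matrices at $z=1$, but since mutation reverses arrows, the matrix $B$ now has the above sign only after $+$ and $-$ are interchanged.

\begin{lem}\label{compare}
The following statements hold.
\begin{enumerate}
\item The only non-empty subset of $I$ closed under both kinds of dependence is $I$. In particular, $B$ has no zero row.
\item There is a constant $L$ such that every sequence $x\geq 0$ with $A_+x\geq 0$ and $A_-x\geq 0$ satisfies $x_b(t)\leq L\sum_{|j|\leq L}x_a(t+j)$ for all $a,b$ and $t$.
\end{enumerate}
In particular, a non-zero vector $u\geq 0$ with $A_+(1)u\geq 0$ and $A_-(1)u\geq0$ is strictly positive.
\end{lem}
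\begin{proof}
(1) Suppose that $I'$ is closed, and let $a\in I'$. When $T_a(t)$ is created, all its neighbours in the quiver have index in $I'$. A step with index in $I'$ only changes arrows between variables with index in $I'$, and a step at a vertex not adjacent to $T_a(t)$ changes no arrow at $T_a(t)$. Hence $T_a(t)$ never acquires a neighbour with index outside $I'$. Thus $I\setminus I'$ is closed too, so is empty. An isolated vertex would remain isolated until it is mutated, and so would give an equation $T_a(t)T_a(t+p_a)=2$. Then $I=\{a\}$, which has been excluded.\\
(2) If $n^\pm_{ab;j}\neq 0$ then $x_b(t+j)\leq x_a(t)+x_a(t+p_a)$. By (1), a chain of dependences leads from any $a$ to any $b$.
\end{proof}

\subsection{Vectors and Torsion Classes}
Relative to a reference seed, each cluster variable $X$ is a Laurent polynomial with non-negative coefficients \cite{FZ1,LS}. It has a $g$-vector $g(X)$, which determines $X$ and is the exponent of one of its monomials. Each vertex $k$ of each seed has a non-zero $c$-vector $c_k$, whose entries have a common sign $\varepsilon$ \cite{FZ4,DWZ}. The mutation at $k$ is \emph{green} if $\varepsilon=+$, and \emph{red} otherwise. By \cite{FZ4,NZ} its effect is
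\begin{equation}\label{final}
c'_k=-c_k,\qquad c'_i=c_i+[\varepsilon b_{ki}]_+c_k,\qquad g(x'_k)=-g(x_k)+\sum_i[\varepsilon b_{ki}]_+\,g(x_i),
\end{equation}
where $i\neq k$. If instead the reference seed is mutated at $k$, then by \cite[1.7]{DWZ} the entries of $g=g(X)$ change by
\begin{equation}\label{initial}
g'_k=-g_k,\qquad g'_i=g_i+[-b_{ki}]_+[g_k]_+-[b_{ki}]_+[-g_k]_+ .
\end{equation}
Write $g^{\op}(X)$ for the $g$-vector formed using $-B$.

Choose a non-degenerate potential over $\mathbb{C}$ on the quiver of the reference seed, and let $\mathcal{A}$ be the category of finite dimensional modules over its completed Jacobian algebra. The simple objects of $\mathcal{A}$ are the one-dimensional modules at the vertices. The following is due to Nagao \cite{N}; for general potentials see \cite[\S7]{K} and \cite[\S5]{KD}.

\begin{thm}\label{nagao}
Every sequence of mutations starting at the reference seed determines torsion classes $0=\cT_0,\cT_1,\cT_2,\dots$ in $\mathcal{A}$ with the following property. Let $c$ be the $c$-vector at which the $i$-th mutation takes place.
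\begin{enumerate}
\item If it is green, then $\cT_{i-1}\subset\cT_i$, and $\cT_i\cap\cT_{i-1}^{\perp}$ consists of the direct sums of copies of a brick with dimension vector $c$.
\item If it is red, then $\cT_{i}\subset\cT_{i-1}$, and $\cT_{i-1}\cap\cT_{i}^{\perp}$ consists of the direct sums of copies of a brick with dimension vector $-c$.
\end{enumerate}
\end{thm}

By induction, every module in $\cT_i$ has a filtration whose factors are the bricks of green mutations amongst the first $i$, with earlier mutations lower down. Call this a \emph{chronological} filtration.

\subsection{The E-invariant}
The next result summarises known properties of the E-invariant of two cluster variables.

\begin{thm}\label{E}
For cluster variables $X,X'$ and a seed $\Sigma$, there are integers $E_\Sigma(X,X')\geq 0$ satisfying the following.
\begin{enumerate}
\item The sum $e(X,X')=E_\Sigma(X,X')+E_\Sigma(X',X)$ does not depend on $\Sigma$, nor on the sign of $B$.
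\item If $X$ belongs to $\Sigma$, then $E_\Sigma(X,X')=0$, and $e(X,X')$ is the degree of the $F$-polynomial of $X'$ in the variable corresponding to $X$.
\item If $g,g'$ are the $g$-vectors of $X,X'$ relative to $\Sigma$, then
\[
E_{\mu_k\Sigma}(X,X')-E_\Sigma(X,X')=[g_k]_+[-g'_k]_+-[-g_k]_+[g'_k]_+ .
\]
\item Let $x_kx'_k=M_++M_-$ be an exchange relation of $\Sigma$, and extend $e(X,-)$ additively to monomials. Then, with $g$-vectors relative to $\Sigma$,
\[
0\leq e(X,x_k)+e(X,x'_k)-e(X,M_\pm)\leq |g_k(X)|+|g^{\op}_k(X)|.
\]
\end{enumerate}
\end{thm}
\begin{proof}
Take $E_\Sigma$ to be the invariant $E^{\mathrm{inj}}$ of the corresponding decorated representations. Then (1)--(3) are contained in \cite[1.7, 7.1, \S10]{DWZ}, see also \cite{C}; that the degrees of $F$-polynomials are the same for $B$ and $-B$ is in \cite[\S2]{FG}.

For (4), take a reference seed containing $X$, and let $c,c^{\op}$ be the entries at $X$ of the $k$-th $c$-vectors of $\Sigma$, for $B$ and $-B$. By \cite[\S2]{FG}, for a suitable ordering $M,M'$ of the two monomials,
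\[
e(X,x_k)+e(X,x'_k)=\max\bigl([c]_++e(X,M),\ [-c]_++e(X,M')\bigr)
\]
and $c^{\op}=c+e(X,M)-e(X,M')$. The two differences in (4) therefore equal $[c]_++[-c^{\op}]_+$ and $[-c]_++[c^{\op}]_+$. By tropical duality \cite[1.2]{NZ}, the numbers $c,c^{\op}$ are $g^{\op}_k(X),g_k(X)$.
\end{proof}

Write $g_{c,r}(X)$ for the entry at $T_c(r)$ of the $g$-vector of $X$ relative to $\Sigma_r$. Both this and $e$ are invariant under a simultaneous shift of all times. If $X=T_a(t)$ and $X'=T_b(s)$ with $s\leq t$, then $E_{\Sigma_s}(X,X')=e(X,X')$ and $E_{\Sigma_t}(X,X')=0$, so \ref{E}(3) gives
\begin{equation}\label{stepsum}
e(X,X')\leq\sum_{s\leq r<t}\ \sum_{c\in I}|g_{c,r}(X)|\,|g_{c,r}(X')|.
\end{equation}
Further, by \ref{E}(4), the comparison \ref{compare}(2) applies to $e(T_a(t),T_b(s))$ in each argument.

\begin{lem}\label{nonzero}
For all $a,b\in I$, there are arbitrarily large $t$ with $e(T_a(t),T_b(0))\neq 0$.
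\end{lem}
\begin{proof}
If this fails for one pair $a,b$, then by \ref{compare}(2) it fails for all pairs. By \ref{E}(2), every $T_a(t)$ with $t\gg0$ then has trivial $F$-polynomial relative to $\Sigma_0$, so is a Laurent monomial with coefficient one. This contradicts \eqref{T}.
\end{proof}

\subsection{Newton Polytopes}\label{sec: newton}
Expand a cluster variable $X$ in the seed $\Sigma_0$. Let $\|X\|$ be the largest norm of an exponent of $X$, and for $v\in\R^V$ let $X[v]$ be the maximum of $\langle\, \cdot\,,v\rangle$ over the exponents. With $\delta_k$ the unit vectors, the \emph{width} of $X$ is
\[
\wdt X=\sum_{k\in V}\bigl(X[\delta_k]+X[-\delta_k]\bigr).
\]
By positivity, $v_a(t)=T_a(t)[v]$ is the solution, with initial value $v$, of the tropical T-system
\begin{equation}\label{trop}
\min\bigl((A_+v)_a(t),\,(A_-v)_a(t)\bigr)=0 .
\end{equation}
In particular, \ref{compare}(2) applies to the sequence $\wdt T_a(t)$.

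\begin{lem}\label{newton}
Let $X$ be a cluster variable.
\begin{enumerate}
\item $X[v]+X[-v]\geq X[-\delta_k]\cdot|(Bv)_k|$ for all $v\in\R^V$ and $k\in V$.
\item $\wdt X\lesssim\|X\|\lesssim 1+\wdt X\lesssim 1+\sum_{x\in\Sigma_0}e(x,X)$, uniformly in $X$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We may assume that $n=X[-\delta_k]$ is positive. Since $X$ is Laurent in $\mu_k\Sigma_0$, the coefficient of $x_k^{-n}$ in $X$ is divisible by the $n$-th power of the exchange binomial. Hence the Newton polytope of $X$ contains two points which differ by $n$ times the $k$-th row of $B$.\\
(2) The first estimate is clear. By positivity of denominator vectors $X[-\delta_k]\geq -1$ \cite{CL}. Since $B$ has no zero row, (1) gives $X[-\delta_k]\leq\wdt X$, and the second estimate follows. The third follows from the separation formula \cite{FZ4} and \ref{E}(2).
\end{proof}

Note that $d(t)\asymp\max_{X\in\Sigma_t}\|X\|$ and $d(t+1)\asymp d(t)$. The degree of the inverse of a birational map is bounded by a fixed power of its degree. Hence if the entropy is zero, then $\|T_a(t)\|$ is subexponential in $|t|$, and so are all solutions of \eqref{trop}, and all $g$-vectors. By \eqref{stepsum}, so is $e(T_a(t),T_b(0))$. Under this hypothesis, all the generating functions below converge for $|z|<1$.

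\subsection{Labellings}
A \emph{labelling} is a strictly positive vector $u$ with $A_+(1)u\geq0$ and $A_-(1)u\geq 0$. These are the weakly subadditive labellings of \cite{GP3}. Set
\[
e_a(t)=\sum_{c\in I}e\bigl(T_a(-t),T_c(0)\bigr).
\]

\begin{lem}\label{labelling}
A T-system of zero entropy has a labelling.
\end{lem}
\begin{proof}
By \ref{E}(4), $A_\pm(z)\hat e(z)$ is bounded below, and by \ref{nonzero}, $|\hat e(z)|\to\infty$. By \ref{compare}, any limit point of $\hat e(z)/|\hat e(z)|$ is a labelling.
\end{proof}

By Perron--Frobenius, each $\pm$-class $C$ carries a rational row vector $w_C$, strictly positive on $C$ and zero elsewhere, with $w_CA_\pm(1)=0$. Moreover $A_\pm^C(1)$ has corank one.

\begin{lem}\label{markov}
Suppose that there is a labelling $u$.
\begin{enumerate}
\item For each sign, the $\pm$-classes are disjoint, and the $w_C$ form a basis of the left kernel of $A_\pm(1)$. The vector $A_\pm(1)u$ vanishes on every $\pm$-class. The principal submatrix of $A_\pm(1)$ on the remaining indices has a non-negative inverse.
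\item If $y^+,y^-\geq 0$ are row vectors with disjoint supports and $y^+A_+(1)=y^-A_-(1)$, then both sides are zero.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Conjugating $1-\frac12A_\pm(1)$ by the diagonal matrix $u$ gives a substochastic matrix, whose recurrent classes are the $\pm$-classes. The statements are then standard facts on finite Markov chains.\\
(2) For each $b$, one of $y^+_b$ and $y^-_b$ is zero, so the $b$-th entry of the common value is at most zero. But its product with $u$ is at least zero.
\end{proof}

\section{Jordan Blocks on a Class}

Throughout this section, $C$ is a $+$-class, and we set $w=w_C$ and $A=A_+^C$. By \S\ref{sec: seeds}, every statement has a counterpart for $-$-classes.

\subsection{Green Steps}
Take $\Sigma_0$ as the reference seed, and perform the steps $(a,t)$ with $t\geq0$ in order of time. Write $c_a(t)$ for the $c$-vector at which step $(a,t)$ takes place, and $\varepsilon(a,t)$ for its sign. Set $c_a(t)=0$ for $t<0$, and $\delta_{(b,t)}=0$ for $t\geq p_b$. Following the vertex of $T_b(t)$ through \eqref{final} gives
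\begin{equation}\label{crec}
c_b(t)+c_b(t-p_b)-\sum_{a,j}n^{\varepsilon(a,t-j)}_{ab;j}\,c_a(t-j)=\delta_{(b,t)}\qquad(t\geq0).
\end{equation}
Call a real sequence $\psi=(\psi_a(t))_{t\in\Z}$ \emph{adjoint} if $\psi_a=0$ for all $a\notin C$, and
\begin{equation}\label{adj}
\psi_b(t)+\psi_b(t-p_b)=\sum_{a,j}n^+_{ab;j}\,\psi_a(t-j)
\end{equation}
for all $b\in C$. Since $C$ is closed, \eqref{adj} then holds for all $b\in I$. The constant sequence $w$ is adjoint.

\begin{lem}\label{green}
The following statements hold.
\begin{enumerate}
\item Every step $(a,t)$ with $a\in C$ and $t\geq 0$ is green.
\item For each adjoint $\psi$ there is a linear form $f_\psi$ on $\R^V$ with $f_\psi(c_a(t))=\psi_a(t)$ for all $a\in I$ and $t\geq0$. It is rational if $\psi$ is.
\item The $g$-vectors of the $T_a(t)$, with $a\in C$ and $t\geq0$, satisfy the linear recurrence $Ag=0$. In particular they are supported on the vertices $(b,j)$ with $b\in C$.
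\item The Taylor coefficients of $A(z)^{-1}$ at $z=0$ are non-negative.
\end{enumerate}
\end{lem}
\begin{proof}
For $0\leq t<p_b$, define
\[
f_\psi(\delta_{(b,t)})=\psi_b(t)-\sum_a\sum_{j\leq t}n^+_{ab;j}\,\psi_a(t-j).
\]
We prove (1) and (2) together, by induction along the steps. Suppose that both hold before step $(b,t)$. Then $\psi$ vanishes at all earlier red steps, so comparing \eqref{crec} with \eqref{adj} shows that $f_\psi(c_b(t))=\psi_b(t)$. Further, by the chronological filtration, $f_w$ is non-negative on the dimension vector of every module in the current torsion class. If $b\in C$ and the step were red, then by \ref{nagao}(2) this torsion class would contain a module on which $f_w$ takes the value $-w_b<0$. Hence the step is green.

Part (3) follows from (1) and \eqref{final}. For (4), fix $b_0\in C$ and let $\gamma_a(t)$ be the entry of $c_a(t)$ at $(b_0,0)$. Since $C$ is closed, (1) and \eqref{crec} show inductively that $\gamma_a=0$ for $a\notin C$. Then \eqref{crec} says that $\hat\gamma(z)$ is row $b_0$ of $A(z)^{-1}$, and $\gamma\geq 0$ by (1).
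\end{proof}

\subsection{The Double Zero}
The following is the main technical result. It makes no assumption on the entropy.

\begin{thm}\label{double}
The polynomial $\det A(z)$ vanishes to order at most two at $z=1$.
\end{thm}
\begin{proof}
Suppose that the order is at least three. Since $A(1)$ has corank one, a suitable multiple of a row of the adjugate of $A(z)$ is a vector $\omega(z)$ of rational polynomials with $\omega(1)=w$ and $\omega(z)A(z)=O((z-1)^3)$. Thus $t\mapsto\exp(xt)\,\omega(\exp(-x))$ satisfies \eqref{adj} modulo $x^3$. Differentiating at $x=0$ gives three adjoint sequences
\[
w_a,\qquad w_at+\beta_a,\qquad w_at^2+2\beta_at+\gamma_a,
\]
with rational coefficients. Let $f_0,f_1,f_2$ be the corresponding forms from \ref{green}(2), viewed as additive functions on $\mathcal{A}$. They take values in a discrete subgroup of $\R$, and vanish on the brick of every step with index outside $C$. The other factors of a chronological filtration will be called \emph{$C$-factors}. Since $w$ is strictly positive on $C$, a bound on $f_0$ bounds their number.

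Fix $a_0\in C$ and a large integer $k$. All implied constants below are independent of $k$. On the brick of a step $(a,t)$ with $a\in C$ and $0\leq t\leq k$,
\begin{align}
kf_0-f_1&=w_a(k-t)+O(1),\label{m1}\\
kf_1-f_2&=w_a\,t(k-t)+O(k),\label{m2}\\
k^2f_0-2kf_1+f_2&=w_a(t-k)^2+2\beta_a(t-k)+\gamma_a.\label{m3}
\end{align}
Let $\cT$ be the torsion class immediately after step $(a_0,k)$, and consider the modules $Y\in\cT$ such that
\begin{equation}\label{same}
f_0(Y)=w_{a_0}\quad\text{and}\quad f_1(Y)=w_{a_0}k+\beta_{a_0}.
\end{equation}
The brick of step $(a_0,k)$ is one such. Choose $Y$ of minimal dimension. It has $O(1)$ many $C$-factors, and by \eqref{m1} they all have time $k-O(1)$. By \eqref{m2}, it follows that $(kf_1-f_2)(Y)=O(k)$.

Since $Y\neq0$, it has a simple submodule $S$. There are only finitely many simples, so $f_0(S)$, $f_1(S)$ and $f_2(S)$ are $O(1)$. The module $Y/S$ belongs to $\cT$, it has $O(1)$ many $C$-factors, and $(kf_1-f_2)(Y/S)=O(k)$. By \eqref{m2}, the time $t$ of each of these factors satisfies $t(k-t)=O(k)$. Hence either $t=O(1)$ or $t=k-O(1)$.

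Let $Y'\in\cT$ be the quotient of $Y/S$ by the part of its chronological filtration with time at most $k/2$, and consider the exact sequence
\[
0\to U\to Y\to Y'\to 0.
\]
On the one hand, $U/S$ has $O(1)$ many $C$-factors, all of time $O(1)$, so $f_0(U)$, $f_1(U)$ and $f_2(U)$ are $O(1)$. On the other hand, all $C$-factors of $Y$ and of $Y'$ have time $k-O(1)$, so the form \eqref{m3} is $O(1)$ on both, and thus on $U$. Combining these,
\[
k^2f_0(U)-2kf_1(U)=O(1).
\]
Since $f_0(U)$ and $f_1(U)$ lie in a finite set independent of $k$, for large $k$ they must both be zero. But then $Y'$ satisfies \eqref{same}. As $U\supseteq S$ is non-zero, this contradicts the minimality of $Y$.
\end{proof}

\begin{cor}\label{linear}
Suppose that the entropy is zero. Then the following statements hold.
\begin{enumerate}
\item All zeros of $\det A(z)$ are roots of unity, all poles of $A(z)^{-1}$ have order at most two, and the matrix $\lim_{z\to1}(1-z)^2A(z)^{-1}$ is strictly positive.
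\item Every solution of $Av=0$ has the form $t\alpha(t)+\beta(t)$, with $\alpha$ and $\beta$ periodic.
\item There is $a\in C$ with $\|T_a(t)\|\gtrsim t$ along an arithmetic progression. In particular $d(t)\gtrsim t$.
\item Let $v$ be a subexponential sequence on $C$ with $s=Av\geq0$. Then there is $\kappa>0$ such that
\[
(1-z)^2\,\hat v_a(z)\geq\kappa\,|\hat s(z)|-O(1)\qquad\text{for all }a\in C.
\]
If $\sum_{t\geq0}s(t)$ is finite, then $v(t)=O(t)$. If $s$ is periodic, then $v(t)$ is a quasi-polynomial of degree at most two for $t\gg0$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) By \ref{green}(3), for $t\geq0$ every solution of $Av=0$ is a linear combination of entries of $g$-vectors, so is subexponential. Hence all zeros of $\det A(z)$ have modulus at most one. This polynomial is monic and integral, with constant term one, so by Kronecker's theorem they are roots of unity.

Set $\Gamma(z)=A(z)^{-1}$. By \ref{green}(4), no pole of $\Gamma$ has higher order than the pole at $1$, which by \ref{double} has order at most two. Suppose that all poles are simple. Since $\Gamma$ vanishes at infinity, $\Gamma(z)=P(z)/(1-z^N)$ for some $N$ and some polynomial matrix $P$ of degree less than $N$. By \ref{green}(4) the coefficients of $P$ are non-negative, so $\Gamma(z)\leq0$ for real $z>1$. This is absurd, since $z^{p_a}\Gamma(z)_{aa}\to1$ as $z\to\infty$. The limit in (1) is therefore non-zero. It is non-negative, and is annihilated by $A(1)$ on both sides, so by Perron--Frobenius it is strictly positive.

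For the remaining parts, note that if $Av=s$ then
\[
\hat v(z)=\Gamma(z^{-1})\bigl(\hat s(z)+\ell(z)\bigr)
\]
for some Laurent polynomial $\ell$. Together with (1) this gives (4), and also (2), since the recurrence is reversible. For (3), $\det A(z)$ has a double zero at $1$. As in the proof of \ref{double}, but with a column of the adjugate, there is thus a solution of $Av=0$ which is a polynomial of degree one. Hence the $g$-vectors in \ref{green}(3) are unbounded, so by (2) they grow linearly along some arithmetic progression. They are exponents of the $T_a(t)$.
\end{proof}

\subsection{Classes of Opposite Sign}
Combining \ref{green} with its time reversal shows that the two signs cannot act independently.

\begin{prop}\label{meet}
Every $+$-class meets every $-$-class. If there is a labelling, and both $A_+(1)$ and $A_-(1)$ are singular, then there is an additive labelling.
\end{prop}
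\begin{proof}
Let $C'$ be a $-$-class, and choose $a\in C$, $b\in C'$ and $0\leq r<t$. By \ref{green}(3), $g_{c,r}(T_a(t))=0$ unless $c\in C$. Applying \ref{green}(3) to the time reversed system, for which by \S\ref{sec: seeds} the signs are interchanged, $g_{c,r}(T_b(0))=0$ unless $c\in C'$. If $C\cap C'$ were empty, \eqref{stepsum} would give $e(T_a(t),T_b(0))=0$ for all $t>0$, contrary to \ref{nonzero}.

For the second statement, let $u$ be a labelling and let $R$ be the union of the $+$-classes. By \ref{markov}(1), $R$ is non-empty, and there is a unique vector $h$ with $h=u$ on $R$ and $A_+(1)h=0$. It satisfies $0\leq h\leq u$. Set $y=A_-(1)h$. By \eqref{symp}, $y^{\mathsf T}A_+(1)=0$, so $y^{\mathsf T}$ is a linear combination of the $w_C$. On $R$ we have $y\geq A_-(1)u\geq0$, and hence $y\geq0$. There is a $-$-class $C'$, and $w_{C'}\,y=0$, so $y$ vanishes on $C'$. Since $C'$ meets every $+$-class, $y=0$. By \ref{compare}, $h$ is an additive labelling.
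\end{proof}

\section{Classification of Degree Growth}\label{sec: class}

This section bounds the source term $s$ in \ref{linear}(4). The argument depends on whether or not there is an additive labelling.

\subsection{The Non-Additive Case}
Consider the $2|I|$ integer sequences
\[
y_a(t)=-g_{a,0}(T_c(t))\quad\text{and}\quad y_a(t)=g^{\op}_{a,0}(T_c(t)),\qquad c\in I.
\]
For each of them, form the row vectors $P^\pm(z)=\sum_{t\geq0}[\pm y(t)]_+\,z^t$. Let $\Lambda(z)\geq1$ be the sum of $|P^+(z)|+|P^-(z)|$ over all $2|I|$ sequences. Since $g_{a,0}(T_c(t))=g_{a,-t}(T_c(0))$, following the vertex of $T_b(-t)$ through \eqref{initial} gives
\[
y_b(t)+y_b(t+p_b)=\sum_{a,j}\Bigl(n^+_{ab;j}[y_a(t+j)]_+-n^-_{ab;j}[-y_a(t+j)]_+\Bigr),
\]
for both kinds of sequence. Consequently
\begin{equation}\label{Ysys}
P^+(z)\,A_+(z^{-1})=P^-(z)\,A_-(z^{-1})+O(1).
\end{equation}

\begin{lem}\label{signs}
Suppose that the entropy is zero, and that there is no additive labelling.
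\begin{enumerate}
\item $\hat d(z)\lesssim(1-z)^{-1}+|\hat e(z)|$ and $|\hat e(z)|\lesssim\Lambda(z)$.
\item Suppose that, along some sequence $z\to1$, we have $(1-z)\Lambda\to\infty$ and $P^\pm/\Lambda\to\bar P^\pm$. Then $\bar P^+A_+(1)=\bar P^-A_-(1)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The first estimate follows from \ref{newton}(2). By \ref{E}(4), $A_\pm(z)\hat e(z)=O(\Lambda)$. If $|\hat e|/\Lambda$ were unbounded, some limit point of $\hat e/|\hat e|$ would be annihilated by both $A_\pm(1)$, and by \ref{compare} would be an additive labelling.\\
(2) Apply \ref{E}(3) to $X=T_c(t)$, $X'=T_c(t')$ and step $(a,0)$. Since $0\leq E_\Sigma\leq e$,
\[
[y_a(t)]_+\,[-y_a(t')]_+\leq e\bigl(T_c(t),T_c(t')\bigr)\leq e_c(|t-t'|).
\]
Multiplying by $z^{t+t'}$ and summing gives $P_a^+P_a^-\lesssim|\hat e|/(1-z)$, which by (1) is $o(\Lambda^2)$. Hence $\bar P^+$ and $\bar P^-$ have disjoint supports. The result follows from \eqref{Ysys}, \ref{labelling} and \ref{markov}(2).
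\end{proof}

\begin{prop}\label{case0}
If the entropy is zero, and both $A_\pm(1)$ are invertible, then the T-system is periodic.
\end{prop}
\begin{proof}
If $(1-z)\Lambda$ were unbounded, then after passing to a subsequence, one of the $2|I|$ sequences would have $(\bar P^+,\bar P^-)\neq 0$. This contradicts \ref{signs}(2). Hence $\hat d(z)\lesssim(1-z)^{-1}$ by \ref{signs}(1), so $d(t)$ is bounded on an infinite set of times. Since cluster variables are determined by their $g$-vectors, two of the labelled clusters $\Sigma_t$ coincide.
\end{proof}

\begin{prop}\label{case1}
If the entropy is zero, and exactly one of $A_\pm(1)$ is singular, then $d(t)\asymp t$.
\end{prop}
\begin{proof}
By symmetry we may assume that $A_+(1)$ is singular. There is no additive labelling, since $A_-(1)$ is invertible. We claim that
\begin{equation}\label{claim}
\Lambda(z)\lesssim(1-z)^{-2}.
\end{equation}
If not, pass to a sequence $z\to1$ along which $(1-z)^2\Lambda\to\infty$ and all $P^\pm/\Lambda$ converge. By \ref{signs}(2), every $\bar P^-$ is zero. Fix a sequence $y$ with $\bar P^+\neq0$, and let $c$ be the corresponding index. By \ref{signs}(2) and \ref{markov}(1), the support of $\bar P^+$ contains a $+$-class $C$. We will show that $P^-$ is both bounded and unbounded on $C$.

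For the former, fix $N$, and sum \ref{E}(3) for the pair $T_c(t),T_c(0)$ over the steps with times $-N,\dots,0$. Since $0\leq E_\Sigma\leq e$,
\[
\Bigl|\,\sum_{r=0}^N\sum_{a}\Bigl([y_a(t+r)]_+[-y_a(r)]_+-[-y_a(t+r)]_+[y_a(r)]_+\Bigr)\Bigr|\leq e_c(t).
\]
Multiply by $z^t/\Lambda$, sum over $t\geq0$, and take the limit. As $\bar P^-=0$, this gives
\[
\sum_{r=0}^N\sum_a\bar P^+_a\,[-y_a(r)]_+\leq\limsup|\hat e|/\Lambda .
\]
The right hand side is finite by \ref{signs}(1), and does not depend on $N$. Hence $P_a^-(z)$ is bounded for every $a\in C$.

For the latter, let $R$ be the union of the $+$-classes. The matrix $A_+(z)$ is block triangular, with one diagonal block for each class and one for $I\setminus R$. By \ref{markov}(1) and \ref{linear}(1), the columns of $A_+(z)^{-1}$ outside $R$ are regular at $z=1$, and
\[
G=\lim_{z\to1}(1-z)^2A_+(z)^{-1}
\]
exists and is non-negative. Its restriction to $R\times R$ is block diagonal, with strictly positive blocks. Set $K(z)=A_-(z)A_+(z)^{-1}$. By \eqref{symp}, $K(z^{-1})=K(z)^{\mathsf T}$, so transposing \eqref{Ysys} gives
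\[
(P^+)^{\mathsf T}=K(z)\,(P^-)^{\mathsf T}+O((1-z)^{-2}).
\]
Let $q$ be the column vector which agrees with $P^-$ on $R$ and is zero elsewhere. The columns of $K$ outside $R$ are regular at $1$, and $P^-=o(\Lambda)$, so
\begin{equation}\label{Pq}
(P^+)^{\mathsf T}=(1-z)^{-2}\bigl(A_-(1)\,G\,q+o(|q|)\bigr)+o(\Lambda).
\end{equation}
Since $\bar P^+\neq0$, it follows that $|q|\gtrsim(1-z)^2\Lambda\to\infty$. After passing to a subsequence, $q/|q|\to\bar q$. The vector $h=G\bar q$ is non-negative and non-zero, and $A_+(1)h=0$. Since $A_-(1)h\neq0$, \eqref{Pq} shows that $A_-(1)h$ is a positive multiple of $(\bar P^+)^{\mathsf T}$, so is non-negative. By \ref{compare}, $h$ is strictly positive. The block form of $G$ then forces $\bar q$ to be non-zero on $C$, so $P^-$ is unbounded on $C$. This contradiction proves \eqref{claim}.

By \eqref{claim} and \ref{signs}(1), $\hat d(z)\lesssim(1-z)^{-2}$. Now let $v$ be any solution of \eqref{trop}, and let $s\geq 0$ be the restriction of $A_+v$ to any $+$-class $C$. By \ref{linear}(4), $\hat s$ is bounded, so $s$ is summable, and so $v_a(t)=O(t)$ for $a\in C$. Taking the initial values $\pm\delta_k$ gives $\wdt T_a(t)=O(t)$ for $a\in C$. By \ref{compare}(2) and \ref{newton}(2), $d(t)\lesssim t$. The reverse estimate is \ref{linear}(3).
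\end{proof}

\subsection{The Additive Case}
Identify solutions of \eqref{trop} with their initial values $v\in\R^V$, and let $\varphi$ be the shift by one unit of time. This is a positively homogeneous homeomorphism of $\R^V$, which permutes $\Z^V$. Set $\eta=A_-v-A_+v$, so that
\begin{equation}\label{eta}
A_+v=[-\eta]_+,\qquad A_-v=[\eta]_+,\qquad\eta_a(t)=(B\varphi^tv)_{(a,0)}.
\end{equation}
The vector $Bv$ mutates as a tropical $Y$-seed \cite[3.9]{FZ4}. In particular it is unchanged by a mutation at a vertex where it vanishes. Since every vertex is eventually mutated, $\eta$ is identically zero if and only if $v\in\ker B$. Further, $\varphi$ preserves $\ker B$, and $\varphi(v+v')=\varphi(v)+\varphi(v')$ whenever $v'\in\ker B$. Thus $\varphi$ acts on $\R^V/\ker B$.

\begin{lem}\label{noray}
If the entropy is zero, and there is an additive labelling, then $\varphi$ fixes no ray in $\R^V/\ker B$.
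\end{lem}
\begin{proof}
Suppose that $v\notin\ker B$ and $\varphi v\in\lambda v+\ker B$, with $\lambda>0$. Then $\eta(t)=\lambda^t\eta(0)$ is non-zero. It is subexponential in $|t|$, so $\lambda=1$ and $\eta$ is constant. Applying \eqref{symp}, with $z$ acting as the shift, to $v$ gives
\[
A_+(1)^{\mathsf T}[\eta]_+=A_-(1)^{\mathsf T}[-\eta]_+ .
\]
By \ref{markov}, the support of $[\eta]_+$ is a union of $+$-classes, and that of $[-\eta]_+$ is a union of $-$-classes. By \ref{meet}, one of the two is empty. By symmetry we may assume that $\eta\leq0$, and that $\eta$ is strictly negative on some $-$-class $C'$.

Since $A_+(1)$ is singular there is a $+$-class $C$, and by \ref{meet} there is some $a\in C\cap C'$. As $A_-v=0$, applying \ref{linear}(2) to $C'$ gives $v_a(t)=O(t)$. But $A_+v=-\eta$ is constant and non-zero on $C$, so \ref{linear}(4) gives $\hat v_a(z)\gtrsim(1-z)^{-3}$. This is a contradiction.
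\end{proof}

\begin{prop}\label{case2}
If the entropy is zero, and there is an additive labelling, then every orbit of $\varphi$ in $\R^V/\ker B$ is bounded, and $d(t)\asymp t^2$.
\end{prop}
\begin{proof}
Fix a $+$-class $C$, and consider the two-sided averages
\[
H_z(v)=\frac1{\Omega(z)}\sum_{t\in\Z}\sum_{a\in C}z^{|t|}\,T_a(t)[v],
\qquad\text{where}\qquad
\Omega(z)=\sum_{t\in\Z}\sum_{a\in C}z^{|t|}\wdt T_a(t).
\]
By \ref{linear}(3) and \ref{newton}(2), $\Omega(z)\gtrsim(1-z)^{-2}$. The functions $H_z$ are convex and positively homogeneous, and by \ref{newton}(2) they are uniformly Lipschitz. Let $H$ be a limit along some sequence $z\to1$. It has the following properties.
\begin{enumerate}
\item[(a)] $H\circ\varphi=H$, since $H_z(\varphi v)-H_z(v)=O(1-z)$.
\item[(b)] $H\neq0$, since $\sum_k\bigl(H(\delta_k)+H(-\delta_k)\bigr)=1$.
\item[(c)] $H$ vanishes on $\ker B$. Indeed, if $v\in\ker B$ then $A_+v=0$, so on $C$ it has the form in \ref{linear}(2). The leading contributions of positive and negative times cancel, and the sum defining $H_z(v)$ is $O((1-z)^{-1})$.
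\item[(d)] $H(v)+H(-v)\geq H(-\delta_k)\,|(Bv)_k|$ for all $v$ and $k$, by \ref{newton}(1).
\end{enumerate}

Consider $Z=\{v\mid H(v)\leq0\}$. This is a closed convex cone, which is invariant under $\varphi$ and contains $\ker B$. If it were not a linear subspace, then the rays of $Z/\ker B$ would form a space homeomorphic to a closed ball, and Brouwer's theorem would contradict \ref{noray}. Hence $Z$ is a subspace. By convexity $H$ vanishes on $Z$, and it is strictly positive elsewhere.

We claim that $Z=\ker B$. Let $V'$ be the set of vertices $k$ with $H(-\delta_k)>0$. If $l\notin V'$ then $\pm\delta_l\in Z$. Thus $V'$ is non-empty by (b), and by (d) no arrow joins $V'$ to its complement. Since $n^+_{ab;j}\,n^-_{ab;j}=0$, we have $\varphi(-\delta_{(b,j)})=-\delta_{(b,j-1)}$ for $j>0$. By (a), whether $(b,j)$ belongs to $V'$ therefore depends only on $b$. As the system is indecomposable, $V'=V$. Now (d) shows that $Z\subseteq\ker B$, as claimed.

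It follows that $H$ descends to a proper $\varphi$-invariant function on $\R^V/\ker B$, so all orbits there are bounded. The image of $\Z^V$ is a lattice, and thus $\eta$ is periodic for every $v\in\Z^V$. By \eqref{eta} and \ref{linear}(4), for $a\in C$ the sequence $v_a(t)$ is eventually a quasi-polynomial of degree at most two. Taking $v=\pm\delta_k$, and using \ref{compare}(2) and \ref{newton}(2), gives $d(t)\lesssim t^2$.

Finally, fix $a\in C$. Since $B$ has no zero row, there is $v\in\Z^V$ with $\eta_a(0)<0$. Then $A_+v$ is periodic and non-zero on $C$, so $\hat v_a(z)\gtrsim(1-z)^{-3}$ by \ref{linear}(4). Hence $v_a(t)\gtrsim t^2$ along an arithmetic progression, and so $d(t)\gtrsim t^2$.
\end{proof}

\subsection{Main Results}\label{sec: main}
It remains to assemble the three cases.

\begin{thm}\label{main}
Consider an indecomposable T-system of zero algebraic entropy, and let $m$ be the number of singular matrices amongst $A_+(1)$ and $A_-(1)$. Then $d(t)\asymp t^m$, and if $m=0$ the system is periodic. In particular, the degree growth of every T-system is bounded, linear, quadratic or exponential.
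\end{thm}
\begin{proof}
The system $T(t)T(t+p)=2$ is periodic and has $m=0$. For every other system, the case $m=0$ is \ref{case0}, and the case $m=1$ is \ref{case1}. If $m=2$, then by \ref{labelling} and \ref{meet} there is an additive labelling, so \ref{case2} applies. The final statement follows, since the degree of a disjoint union is comparable to the maximum of the degrees of its parts.
\end{proof}

\begin{cor}\label{test}
For an indecomposable T-system, the following are equivalent.
\begin{enumerate}
\item $d(t)\asymp t^2$.
\item There is an additive labelling, a $+$-class $C$ and a $-$-class $C'$ such that all zeros of $\det A_+^C(z)$ and of $\det A_-^{C'}(z)$ are roots of unity.
\end{enumerate}
\end{cor}
\begin{proof}
(1)$\Rightarrow$(2) By \ref{main}, $m=2$. Now use \ref{labelling}, \ref{markov}(1), \ref{linear}(1) and \ref{meet}.\\
(2)$\Rightarrow$(1) Choose $a\in C$ and $b\in C'$. By \ref{green}(3) and its time reversal, for $0\leq r<t$ both $g_{c,r}(T_a(t))$ and $g_{c,r}(T_b(0))$ are bounded by a polynomial in $t$. By \eqref{stepsum}, so is $e(T_a(t),T_b(0))$, and by \ref{compare}(2) the same then holds for all $a,b\in I$. Hence the entropy is zero by \ref{newton}(2), and \ref{case2} applies.
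\end{proof}

\subsection{Further Remarks}
The first example lies outside both the bipartite and the period one families.

\begin{exa}
Consider the recurrences
\begin{align*}
T(t)\,T(t+6)&=T(t+2)\,T(t+4)+T(t+3)\,S(t+1),\\
S(t)\,S(t+2)&=T(t+3)^2+T(t+1)\,T(t+5),
\end{align*}
for which
\[
A_+(z)=\begin{pmatrix}(1-z^2)(1-z^4)&0\\-2z^3&1+z^2\end{pmatrix},
\qquad
A_-(z)=\begin{pmatrix}1-z^3+z^6&-z\\-z-z^5&1+z^2\end{pmatrix}.
\]
The diagonal entries of \eqref{symp} hold because each column is palindromic. The off-diagonal entries reduce to the identity $(1+z^{-2})(z-2z^3+z^5)=z^{-1}(1-z^2)(1-z^4)$. Thus this is a T-system. The matrices $A_\pm(1)$ do not commute, and $A_+(1)$ is not symmetrisable.

The vector $(1,1)$ is an additive labelling, $\{T\}$ is a $+$-class, and $\{T,S\}$ is a $-$-class. The two determinants are $(1-z^2)(1-z^4)$ and $(1-z^3)(1-z^5)$. By \ref{test}, the degrees grow quadratically.
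\end{exa}

\begin{rem}\label{fails}
The shape of the matrix $A(z)$ is not enough to give \ref{double}. Take seven indices, all with $p_a=4$, and the linear recurrence
\begin{align*}
v_0(t)+v_0(t+4)&=v_1(t+1)+v'_1(t+3),\\
v_i(t)+v_i(t+4)&=2v_{i+1}(t+1),\\
v'_i(t)+v'_i(t+4)&=2v'_{i+1}(t+3),
\end{align*}
where $1\leq i\leq3$ and $v_4=v'_4=v_0$. Here $2-A(1)$ is irreducible with spectral radius $2$, but
\[
\det A(z)=(1+z^4)^3\bigl((1+z^4)^4-8z^4-8z^{12}\bigr)=(1+z^4)^3(1-z^4)^4,
\]
so the recurrence has solutions of cubic growth. By \ref{double}, this matrix cannot occur as a class of any T-system, however the remaining equations and monomials are chosen.
\end{rem}

\end{document}
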